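\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}{Theorem}
\newtheorem{coro}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{fact}[lem]{Fact}

\newcommand{\M}{\mathcal M}
\newcommand{\J}{\mathcal J}
\newcommand{\cC}{\mathcal C}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\epsilon}
\newcommand{\vr}{\varrho}
\newcommand{\HD}{\mathrm{dim_H}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}

\title{Two-term asymptotics of the Hausdorff dimension\\ at the tip of the Mandelbrot set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\J_c$ be the Julia set of $z^2+c$ and let $\eps=c+2$. Dobbs, Graczyk and Mihalache showed that, in a cusp around the Mandelbrot set $\M$, the lower envelope of $\HD(\J_c)$ is $1+\Omega\sqrt{|\eps|}+o(\sqrt{|\eps|})$. We prove that on $\M$ the envelope is
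$$1+\Omega\sqrt{|\eps|}-\tfrac12\Omega^2|\eps|\log(1/|\eps|)+O(|\eps|).$$
We also prove a lower bound of the same precision on a full complex neighbourhood of $-2$, sharp in every direction. Finally, the two terms give the actual asymptotic of the dimension on a set of parameters of full density at $-2$, for Lebesgue measure on $\M\cap\R$ and for harmonic measure on $\partial\M$. For real parameters we find the exact order of the tail of the remainder. The proofs work directly with conformal measures.
\end{abstract}

\section{Introduction}

\paragraph{Yoccoz problem and the square root law.}
The Julia set $\J_c$ of $f_c(z)=z^2+c$ is a segment when $c=-2$. The conformal version of a question of Yoccoz, see \cite{DGM1}, asks for the asymptotic behaviour of $\HD(\J_c)$ as $c\to-2$ through a set of parameters of full density. An upper bound must exclude some parameters, since dimension $2$ occurs arbitrarily close to $-2$ \cite{Sh}. A lower bound may hold for all of them.

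Write $c=-2+\eps$ and $\alpha=|\arg\eps|\in[0,\pi]$, and put
$$\Omega=\sqrt{\frac23}\,\frac1{\pi\log2},\qquad
\Omega(\alpha)=\Omega\cdot\Big(\cos\alpha-\frac12\sqrt{\sin\alpha}\int_\alpha^\pi\sqrt{\sin y}\,dy\Big).$$
The function $\Omega(\alpha)$ is due to Jaksztas \cite{J}. His formula for the directional derivative of the dimension, with the continuity theorem of Rivera-Letelier \cite{RL}, gives $\HD(\J_c)=1+\Omega(\alpha)\sqrt{|\eps|}+o(\sqrt{|\eps|})$ along each fixed ray $\alpha\ne0$. The maps on these rays are hyperbolic.

Inside the Mandelbrot set $\M$, Dobbs, Graczyk and Mihalache \cite{DGM1} placed $\HD(\J_c)-1$ between $C^{-1}\sqrt\eps$ and $C\sqrt\eps\log(1/\eps)$ for a set of real parameters of full density at $-2$. In \cite{DGM2}, the work closest to ours, they proved
\begin{equation}\label{eq:old}
\liminf_{c\to-2}\frac{\HD(\J_c)-1}{\sqrt{|\eps|}}=\Omega
\end{equation}
in each cusp $|\im\eps|\le(\operatorname{Re}\eps)^{1+\theta}$, $\theta>0$. They also showed that the quotient converges along parameters of $\M$ whose critical value has an orbit staying a fixed distance from $0$.

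\subparagraph{Main results.}
Define
$$\Phi_\alpha(x)=1+\Omega(\alpha)\sqrt x-\tfrac12\,\Omega(\alpha)^2\,x\log(1/x).$$

\begin{theo}\label{theo:lower}
There are $C,\eps_0>0$ such that, for every complex $c=-2+\eps$ with $0<|\eps|<\eps_0$,
\begin{equation}\label{eq:all}
\HD(\J_c)\ge\Phi_\alpha(|\eps|)-C|\eps|.
\end{equation}
If moreover $c\in\M$, then
\begin{equation}\label{eq:inM}
\HD(\J_c)\ge\Phi_0(|\eps|)-C|\eps|.
\end{equation}
Both bounds also hold for the hyperbolic dimension.
\end{theo}

The reverse inequality is controlled by the series
$$S(c)=\sum_{n:\ 4^n|\eps|\ge1}|Df_c^n(c)|^{-1/2},$$
which is always at least a constant times $\sqrt{|\eps|}$.

\begin{theo}\label{theo:upper}
There are $C,\eps_0>0$ such that, if $0<|\eps|<\eps_0$ and $S(c)\le1/\log(1/|\eps|)$, then
$$\big|\HD(\J_c)-\Phi_\alpha(|\eps|)\big|\le C\sqrt{|\eps|}\,S(c).$$
In particular, $\HD(\J_c)=\Phi_\alpha(|\eps|)+O(|\eps|/\sqrt\alpha)$ uniformly for $\alpha\ge C\sqrt{|\eps|}$.
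\end{theo}

Let $\omega$ be the harmonic measure of $\M$ seen from infinity, and let
$$\mathcal B_L=\big\{c\in\M:\ |\HD(\J_c)-\Phi_0(|\eps|)|>L|\eps|\big\}.$$

\begin{theo}\label{theo:typical}
There are $C>1$ and $\vartheta>0$ such that, for every $L\ge1$, the lower and upper limits as $x\to0^+$ of
$$\frac1x\Leb\big(\mathcal B_L\cap(-2,-2+x)\big)$$
lie between $C^{-1}L^{-2}$ and $CL^{-2}$, and
$$\limsup_{x\to0^+}\frac{\omega(\mathcal B_L\cap B(-2,x))}{\omega(B(-2,x))}\le CL^{-\vartheta}.$$
\end{theo}

Thus \eqref{eq:all} is attained up to $O(|\eps|)$ in every direction, and \eqref{eq:old} is sharpened to
$$\liminf_{\M\ni c\to-2}\frac{\HD(\J_c)-1-\Omega\sqrt{|\eps|}}{|\eps|\log(1/|\eps|)}=-\frac{1}{3\pi^2\log^22}.$$
This lower limit is a true limit along a set of full density, for either measure. In particular, the logarithmic factor in the upper bound of \cite{DGM1} can be removed. The lower bound $C^{-1}L^{-2}$ shows that no expansion $\Phi_0(\eps)+\mathrm{const}\cdot\eps+o(\eps)$ holds on a real set of full density. We do not compute the best constant $C$ in \eqref{eq:inM}.

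\paragraph{Heuristic meaning of the logarithm.}
For $\eps>0$ the Julia set contains a cross at $0$ whose vertical arm has length of order $\sqrt\eps$. In \cite{DGM2}, the constant $\Omega$ comes from weighing this length against the Lyapunov exponent $\log2$. At the next order the arm must be measured in dimension $t=\HD(\J_c)$. This gives the implicit equation $t-1\approx\Omega\eps^{t/2}$, whose solution is $\Phi_0(\eps)$ up to smaller terms.

The bound \eqref{eq:inM} does not follow from \eqref{eq:all}. On $\M$ we only have $\alpha=O(\sqrt{|\eps|})$, which allows $\Phi_0-\Phi_\alpha$ to be of order $|\eps|^{3/4}$. But a non-real parameter stays in $\M$ by sending its critical value to the arm of a cross, and that arm adds to the dimension. The gain exceeds the loss because $\int_0^\pi\sqrt{\sin y}\,dy<2\sqrt2$.

\paragraph{Conformal measures in place of inducing.}
We lift an arbitrary conformal measure to a cylinder on which the dynamics is close to angle doubling. Its exponent satisfies an exact integral identity. Rescaling at the repelling fixed point reduces this identity to the implicit equation above, with one correction: a Riesz potential of the measure, evaluated at a point of the critical orbit. The potential obeys a linear recursion along orbits, and close returns to $0$ contribute to it with a positive sign. This is why Theorem~\ref{theo:lower} needs no hypothesis on recurrence.

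\paragraph{Related ideas and settings.}
A logarithmic second-order term was found by Dettmann \cite{De} for the escape rate of the doubling map through a small hole. The telescoping in Lemma~\ref{lem:bump} is in the spirit of the perturbation theory of Keller and Liverani \cite{KL}. Singularities transported along the critical orbit are the spikes of Ruelle \cite{Ru}, and their integrability against conformal measures is used in \cite{P2,GSm,RS}. The functional equation of our kernel is a planar form of the duplication formula for the Hurwitz zeta function. Lemma~\ref{lem:slow} uses the bound periods of Benedicks and Carleson \cite{BC}. The Collet--Eckmann property of $\omega$-typical parameters is due to Graczyk and \'Swi\k{a}tek \cite{GSw} and to Smirnov \cite{Sm}. We need weaker growth, but uniformly near $-2$, and prove it directly.

\paragraph{Organization of the paper.}
Section~\ref{sec:init} introduces the cylinder, and Section~\ref{sec:conf} compares conformal measures with length. Section~\ref{sec:eq} derives the equation for the exponent. Theorems~\ref{theo:lower}, \ref{theo:upper} and~\ref{theo:typical} are proved in Sections~\ref{sec:lower}, \ref{sec:upper} and~\ref{sec:typ}.

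\section{Initial estimates}\label{sec:init}

Throughout, $f=f_c$, the number $h=\sqrt{|\eps|}$ is small, and
$$c_n=f^n(c),\qquad D_n=|Df^n(c)|.$$
By symmetry we may take $\arg\eps=\alpha$. The symbols $\lesssim$, $\gtrsim$, $O(\cdot)$ and $C$ refer to constants independent of $\eps$. We write $A\sim B$ when $A\lesssim B\lesssim A$.

A probability measure $m$ on $\J_c$ is \emph{$t$-conformal} if $m(f(Y))=\int_Y|f'|^t\,dm$ whenever $f$ is injective on the Borel set $Y$. We use three known results.

\begin{fact}[\cite{DU,P1}, see also \cite{McM}]\label{fact:hyp}
There is a conformal measure whose exponent is the hyperbolic dimension of $f$. This exponent lies in $(0,\HD(\J_c)]$.
\end{fact}

\begin{fact}[\cite{Su}; {\cite[\S1]{RS}}]\label{fact:sum}
Suppose that $c\notin\M$, or that $c\in\J_c$ and $\sum D_n^{-1}<\infty$. Then there is a conformal measure of exponent $\HD(\J_c)$ carried by the conical Julia set. In particular, it has no atom at $0$.
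\end{fact}

\begin{fact}[\cite{BC}, see {\cite[\S1.1]{DGM1}}]\label{fact:BC}
For some $C>1$, the set of $c\in\M\cap\R$ with $D_n\ge C^{-1}e^{n/C}$ for all $n$ has one-sided Lebesgue density $1$ at $-2$.
\end{fact}

\subsection{The angular coordinate}

Let $p=2-\eps/3+O(\eps^2)$ be the fixed point near $2$, so $c=p-p^2$. Define $\beta$ by
$$\cos^2\beta=p/2,\qquad \beta=\frac{he^{i\alpha/2}}{\sqrt6}(1+O(\eps)).$$
Let $\cC=\C/2\pi\Z$. For $\theta\in\cC$, $|\theta|$ denotes the distance to $0$. Put
$$\Pi(\theta)=p\cos\theta,\qquad r(\theta)=\min\{1,\dist(\theta,\pi/2+\pi\Z)\}.$$
Since $f(\Pi\theta)=p-p^2\sin^2\theta$, we have $f(\Pi\theta)=\Pi(2T)$ whenever
\begin{equation}\label{eq:T}
\sin T=\cos\beta\sin\theta.
\end{equation}

\begin{lem}\label{lem:T}
Equation \eqref{eq:T} has a Borel solution $T:\C\to\C$, odd outside $\pi/2+\pi\Z$, with $T(\theta+\pi)=T(\theta)+\pi$ and
$$|T(\theta)-\theta|\lesssim h^2/(h+r(\theta)).$$
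There is a constant $R_0>1$ such that, where $r=r(\theta)\ge R_0h$, the solution is holomorphic in $\theta$ and $\eps$, satisfies $|T'-1|\le1/100$, and
\begin{gather}
|T'-1|\lesssim h^2r^{-2},\qquad |T''|\lesssim h^2r^{-3},\qquad|\partial_\eps T|\lesssim r^{-1},\label{eq:Tder}\\
|\im T(\theta)-\im\theta|\lesssim h^2r^{-2}|\im\theta|+\alpha h^2r^{-1}.\label{eq:Tim}
\end{gather}
\end{lem}

\begin{proof}
With $T=\theta+u$, the equation reads $\sin u=(\cos\beta-\cos u)\tan\theta$. Here $|\tan\theta|\lesssim1/r$ and $\cos\beta=1+O(h^2)$. Let $R_0$ be large and $r\ge R_0h/4$. For every parameter within $2h^2$ of $-2$, Rouch\'e's theorem gives a unique solution with $|u|<r/C$, and this solution is $O(h^2/r)$. Uniqueness gives the symmetries, and Cauchy's estimates give \eqref{eq:Tder}.

Replacing $\eps$ by $|\eps|$ changes $u$ by $O(\alpha h^2/r)$. For real $\eps$ we have $2|\im u(\theta)|=|u(\theta)-u(\bar\theta)|$. Bound this using $u'$ if $|\im\theta|\le r/4$, and using $|u|$ otherwise. This proves \eqref{eq:Tim}.

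If $|\theta-\pi/2|<R_0h$, the solutions near $\pi/2$ are $\pi/2\pm O(h)$. Choose one measurably on a half-disc and extend by the symmetries.
\end{proof}

The map $F=2T$ acts on $\cC$, and $\Pi\circ F=f\circ\Pi$. Independently of the choices made,
\begin{equation}\label{eq:cosT}
\cos^2T=\cos^2\beta\cos^2\theta+\sin^2\beta,\qquad |T'|=\Big|\frac{\cos\beta\cos\theta}{\cos T}\Big|.
\end{equation}
We use the second formula to define $|T'|$ and $|F'|=2|T'|$ everywhere. As long as the orbit avoids $\pi\Z$,
\begin{equation}\label{eq:chain}
|Df^n(\Pi\theta)|\,|\sin\theta|=|DF^n(\theta)|\,|\sin F^n\theta|.
\end{equation}
Also
\begin{equation}\label{eq:height}
|\im F\theta|=2|\im\theta|+O(h).
\end{equation}
Hence the lift of the filled Julia set lies in a strip $|\im\theta|\lesssim h$.

\subsection{The integer $N$}

Put $\mu=F'(0)=2\cos\beta$. On $|\theta|\le1.4$ we have $F(\theta)=\mu\theta+O(h^2|\theta|^3)$. So the Koenigs map $\phi(u)=\lim F^n(\mu^{-n}u)$ is odd and univalent on $|u|<2$, with
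$$\phi(u)=u+O(h^2|u|^3),\qquad\phi'=1+O(h^2),\qquad\phi(\mu u)=F(\phi(u)).$$
Let $b=\phi^{-1}(2\beta)$. Let $N$ be any integer for which $v=\mu^Nb$ satisfies $1/20\le|v|\le1/4$, and set
$$a=\phi(v)=F^N(2\beta),\qquad a_j=F^j(a).$$
Since $\Pi(2\beta)=-c$, we have $\Pi(a_j)=c_{N+j}$. By \eqref{eq:chain},
\begin{equation}\label{eq:DN}
D_N\sim4^N\sim h^{-2},\qquad D_{N+j}\sim h^{-2}|DF^j(a)|\,|\sin a_j|.
\end{equation}
The first index in $S(c)$ exceeds $N$ by a bounded amount, and $c_n$ is bounded up to that index. Therefore
\begin{equation}\label{eq:S}
S(c)\sim\sum_{n\ge N}D_n^{-1/2}\gtrsim h.
\end{equation}
Both $\mu$ and $\beta^2/\eps$ are power series in $\eps$ with real coefficients, so
\begin{equation}\label{eq:arg}
\arg v=\alpha/2+O(Nh^2\alpha+h^4),\qquad a=v+O(h^2).
\end{equation}
Thus $|\im a|\sim\alpha$ when $\alpha\ge h$. In particular, $c\in\M$ implies $\alpha\lesssim h$.

\subsection{Two integrals and a distortion bound}

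Define
$$I(\alpha)=\int_0^\infty\Big(\frac{x}{|x^2-e^{i\alpha}|^{1/2}}-1\Big)dx,\qquad
\kappa_s=\int_\R\big(|x|^{-s}-(1+x^2)^{-s/2}\big)dx.$$
Substitute $x^2=\cos\alpha-\sin\alpha\cot y$ in the first integral and $x=-\cot y$ in the second. The derivative of $-2\cos y/\sqrt{\sin y}$ is $\sin^{-3/2}y+\sin^{1/2}y$, so
\begin{equation}\label{eq:kappa}
\Omega\cdot I(\alpha)=\Omega(\alpha),\qquad\kappa:=\kappa_{1/2}=\int_0^\pi\sqrt{\sin y}\,dy\le\sqrt{2\pi}<2\sqrt2.
\end{equation}
The function $I$ is even and $2\pi$-periodic. On $(0,\pi]$ it satisfies $I\le1$, $|I'(\alpha)|\lesssim\alpha^{-1/2}$ and $I(\alpha)=1-\frac\kappa2\sqrt\alpha+O(\alpha)$.

\begin{lem}\label{lem:dist}
Suppose $D_n\neq0$ and let $r_n=(10\sum_{k<n}D_k/|c_k|)^{-1}$. Then $|Df^k(z)/Df^k(c)-1|\le1/2$ for $z\in B(c,r_n)$ and $k\le n$. In particular, $f^n$ is univalent on this ball, and the image contains $B(c_n,D_nr_n/2)$.
\end{lem}

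\begin{proof}
If the bound holds for all $i<k$, then $\sum_{i<k}|f^i(z)-c_i|/|c_i|\le3/20$. So $\prod_{i<k}f^i(z)/c_i$ is within $1/2$ of $1$.
\end{proof}

\section{Conformal measures}\label{sec:conf}

Let $m$ be any $t$-conformal measure, $0<t\le2$, and put
$$s=t/2,\qquad\lambda=2^{1-t},\qquad X=h+|t-1|.$$
Since $m(\{c\})=0$, we have $2=\int|f'|^tdm\le5^t$, so $t\ge2/5$. The measure $m$ is symmetric under $z\mapsto-z$. Linearizing at $p$ gives $m(B(\pm p,\vr))\lesssim\vr^t$. Hence $Z=\int|p^2-z^2|^{-s}dm\sim1$.

Let $\nu$ be the even probability measure on $\cC$ with
$$\Pi_*\nu=Z^{-1}|p^2-z^2|^{-s}m.$$
It is invariant under translation by $\pi$, and $\nu(B(0,\vr))\lesssim\vr^t$. By \eqref{eq:chain}, every univalent local lift $g$ of an iterate of $f$ has Jacobian $|g'|^t$ with respect to $\nu$. The points where $|T'|=\infty$ project to $f^{-1}(-p)$ and carry no mass. Put
$$\nu'=|T'|^t\nu,\qquad\sigma=\nu-\nu'.$$
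Then
\begin{equation}\label{eq:push}
F_*\nu'=\lambda\nu,\qquad\sigma(\cC)=1-\lambda.
\end{equation}
Indeed, conformality gives the first identity on even test functions, and both sides are even measures.

\begin{lem}\label{lem:apriori}
We have $t\ge1-Ch$ and $|\sigma|(\cC)\lesssim X$. For $\vr\ge h$,
$$\nu(B(0,\vr))\lesssim\vr,\qquad\nu'\{r\le\vr\}\lesssim\vr.$$
On $\{r\ge R_0h\}$ we have $\nu\sim\nu'$ and $|\sigma|\lesssim h^2r^{-2}\nu'$.
\end{lem}

\begin{proof}
The last statement follows from Lemma~\ref{lem:T}. For $h\le\vr<1$, the map $F$ sends $\{r\le\vr\}$ into $B(\pi,C\vr)$, so $\nu'\{r\le\vr\}\lesssim\vr^t$.

The negative part of $\sigma$ satisfies $\sigma^-\le\nu'$. Use this where $r<R_0h$, and sum over dyadic values of $r$ elsewhere. We get
$$\lambda-1\le\sigma^-(\cC)\lesssim h^{\min(t,1)}.$$
If $t<1$, this first gives $1-t\lesssim h^{2/5}$, hence $h^t\sim h$, and then $1-t\lesssim h$. So in all cases $\vr^t\lesssim\vr$ for $h\le\vr\le1$, and $\sigma^-(\cC)\lesssim h$. Finally, $|\sigma|(\cC)=1-\lambda+2\sigma^-(\cC)$.
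\end{proof}

\subsection{Comparison with length}

Let $\ell$ be normalized length on $\R/2\pi\Z$. A \emph{bump of radius $\vr$} is a function $\psi$ on the strip $|\im\theta|\le1$ of $\cC$ which satisfies $|\psi|\le1$, is $\vr^{-1}$-Lipschitz, and vanishes outside a ball of radius $\vr$. The next bound does not deteriorate as the radius decreases to $h$.

\begin{lem}\label{lem:bump}
If $\psi$ is a bump of radius $\vr\ge h$, then $|(\nu-\ell)(\psi)|\lesssim X$. In particular, every ball of radius $O(h)$ has $\nu$-mass $O(X)$.
\end{lem}

\begin{proof}
Put
$$\psi_n(\theta)=2^{-n}\sum_{j=0}^{2^n-1}\psi\Big(\frac{\theta+2\pi j}{2^n}\Big)-\ell(\psi),\qquad R=\min(1,2^n\vr).$$
Compare each summand with the mean of $\psi$ on the adjacent real arc of length $2\pi2^{-n}$. At most $O(1+2^n\vr)$ of the differences are non-zero, and each is $O(\min(1,2^{-n}/\vr))$. Hence $|\psi_n|\lesssim2^{-n}$ on the strip. The same count shows that $\psi_n$ has Lipschitz constant $O(2^{-n}/R)$. It is constant outside a ball of radius $O(R)$.

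By $\pi$-invariance of $\nu$ and \eqref{eq:push},
$$\nu(\psi_{n-1})=\int\psi_n(2\theta)\,d\nu=\lambda\nu(\psi_n)+\int\psi_n(2\theta)\,d\sigma+\int\big(\psi_n(2\theta)-\psi_n(F\theta)\big)d\nu'.$$
The integral against $\sigma$ is $O(2^{-n}X)$. The last integrand is $O(2^{-n}R^{-1}h^2/(h+r))$ and is supported in two balls of radius $O(R)$. On these balls $h+r$ ranges over $O(\log(2R/h))$ dyadic scales. By Lemma~\ref{lem:apriori}, the last integral is
$$O\big(2^{-n}R^{-1}h^2\log(2R/h)\big)=O(2^{-n}h).$$
Since $\lambda\le1+Ch$, summation gives $|\nu(\psi_0)|\lesssim X\sum(\lambda/2)^n\lesssim X$.
\end{proof}

\subsection{The potentials $U$ and $E$}

Consider the hypothesis
\begin{equation}\label{eq:H}
X\lesssim1/\log(1/h).\tag{H}
\end{equation}
It implies that $s$ is close to $1/2$ and that $\vr^s\sim\vr^{1/2}$ for $h^2\lesssim\vr\lesssim1$. We assume \eqref{eq:H} whenever the following kernel is used:
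$$K(\theta)=\lim_{R\to\infty}\Big(\sum_{j:\,|\operatorname{Re}\theta+2\pi j|\le R}|\theta+2\pi j|^{-s}-\frac1{2\pi}\int_{-R}^R|x|^{-s}dx\Big),\qquad\theta\in\C.$$
The limit exists because each term differs by $O(|j|^{-1-s})$ from the mean of $|x|^{-s}$ on the corresponding interval. The kernel is even and $2\pi$-periodic. It is smooth away from $0\in\cC$, and $K-|\theta|^{-s}$ is smooth near $0$, with uniform bounds on bounded strips. Directly from the definition,
\begin{equation}\label{eq:dup}
K(\theta)+K(\theta+\pi)=2^sK(2\theta).
\end{equation}
For $|\im\xi|\le3$, let $K_\xi(\theta)=K(\theta-\xi)$ and
\begin{equation}\label{eq:UE}
U(\xi)=\nu(K_\xi),\qquad E(\xi)=(\nu-\ell)(K_\xi)=U(\xi)+\frac{\kappa_s}{2\pi}|\im\xi|^{1-s}.
\end{equation}
The last equality follows by unfolding the sum defining $K$. Both functions are even and $\pi$-periodic, with values in $[-C,+\infty]$.

Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$. For $\vr\le1$ put
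$$K^{<\vr}(\theta)=|\theta|^{-s}\chi(|\theta|/\vr),\qquad K^{>\vr}=K-K^{<\vr}.$$

\begin{coro}\label{cor:dyadic}
Assume \eqref{eq:H}, and let $|\im\xi|\le3$.
\begin{enumerate}
\item[(a)] For $h\le\vr\le1$, $|(\nu-\ell)(K^{>\vr}_\xi)|\lesssim X\vr^{-1/2}$.
\item[(b)] For fixed $L\ge1$, $E(\xi)=\int_{B(\xi,Lh)}|\theta-\xi|^{-s}d\nu+O(Xh^{-1/2})$.
\item[(c)] If $|\im\xi|\gtrsim1$, then $E(\xi)=O(X)$.
\item[(d)] If $\psi$ is continuous, $|\psi|\lesssim1$ and $|\nabla\psi|\lesssim\dist(\theta,\{\pm a\})^{-s}$, then $(\nu-\ell)(\psi)=O(X)$.
\end{enumerate}
\end{coro}

\begin{proof}
A dyadic partition of unity around $\xi$ writes $K_\xi^{>\vr}$ as a sum of bumps of radius comparable to $2^i\vr$, $i\ge0$, with coefficients $O((2^i\vr)^{-s})$. This gives (a). For (b), take $\vr=h$ and use $\ell(K^{<h}_\xi)\lesssim h^{1/2}$ and $\nu(B(\xi,Lh))\lesssim X$. For (c), take $\vr=\min(1,|\im\xi|)$, so that $K_\xi^{<\vr}$ vanishes on the supports of $\nu$ and $\ell$.

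For (d), subtract two bumps of radius $\sim1$ so that $\psi(\pm a)=0$, and decompose dyadically around $\pm a$. The coefficients $O((2^ih)^{1-s})$ have bounded sum. The innermost pieces are bounded and live on balls of radius $O(h)$.
\end{proof}

\section{The equation for the exponent}\label{sec:eq}

By \eqref{eq:cosT}, $|T'(\theta)|^{-t}=1+G(F\theta-\pi)$, where
$$G(w)=\Big|\frac{\sin^2(w/2)}{\sin^2(w/2)-\sin^2\beta}\Big|^s-1=\Big|\frac{\Pi(w)-p}{\Pi(w)+c}\Big|^s-1.$$
Now $1=\nu(\{\pm\pi/2\})+\int|T'|^{-t}d\nu'$. By \eqref{eq:push}, and without assuming \eqref{eq:H}, we obtain the exact identity
\begin{equation}\label{eq:exact}
2^{t-1}-1=\nu(G)+m_0,\qquad m_0:=\lambda^{-1}\nu(\{\pm\pi/2\})\ge0.
\end{equation}
In particular $\nu(1+G)\le2$. The term $m_0$ vanishes if $m$ has no atom at $0$.

\begin{prop}\label{prop:master}
Assume \eqref{eq:H}. There is $\gamma\sim1$ such that
$$\nu(G)=\Omega(\alpha)h^t\log2+\gamma hE(a)+O(hX).$$
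If $X\lesssim h$ and $\alpha\lesssim h$, the same holds with $\Omega$ and $U(a)$ in place of $\Omega(\alpha)$ and $E(a)$.
\end{prop}

\begin{proof}
\emph{Linearization.} On $|u|<2$ let $\tilde\nu=|\phi'|^{-t}\phi^*\nu$. Conformality gives $\tilde\nu(\mu Y)=|\mu|^t\tilde\nu(Y)$, and we extend $\tilde\nu$ to $\C$ by this rule. Put $G_b(u)=|u^2/(u^2-b^2)|^s-1$, and define $G_v$ likewise.

Write $\sin^2(\phi(u)/2)=Q(u^2)$ with $Q$ holomorphic. For $|u|<1$, the divided differences of $Q$ at $(u^2,0)$ and at $(u^2,b^2)$ are bounded away from zero and differ by $O(h^2)$. Hence
$$1+G(\phi(u))=(1+O(h^2))(1+G_b(u))\qquad(|u|<1).$$
Outside this disc, $G=O(h^2)$ on the support of $\nu$, and $G_b=O(h^2|u|^{-2})$. Using $\nu(1+G)\le2$ and $\tilde\nu(B(0,R))\lesssim R^t$, we get
\begin{equation}\label{eq:lin}
\nu(G)=\tilde\nu(G_b)+O(h^2)=|b/v|^t\,\tilde\nu(G_v)+O(h^2).
\end{equation}

\emph{Reduction to one annulus.} Choose a radial function $\eta\ge0$ with uniformly bounded derivatives and support in $1/100<|u|<1$, such that $\sum_{j\in\Z}\eta(\mu^ju)=1$ for $u\ne0$ and $\eta=1$ for $0.9\le|u/v|\le1.1$. Then
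$$\tilde\nu(G_v)=\tilde\nu(\eta\Gamma)=\nu(\Psi),$$
where
$$\Gamma(u)=\sum_{j\in\Z}|\mu|^{jt}G_v(\mu^ju),\qquad\Psi=(\eta\,\Gamma\,|\phi'|^{-t})\circ\phi^{-1}.$$
On the support of $\eta$, the terms with $j\ne0$ are non-singular and have $C^1$ norm $O(1.9^{-|j|})$. The term $j=0$ is singular only at $\pm v$. With
$$\gamma_0=|v/2|^s|\phi'(v)|^{-s},$$
the function $\Psi-\gamma_0(K_a+K_{-a})$ therefore satisfies the hypotheses of Corollary~\ref{cor:dyadic}(d). So
$$\nu(\Psi)=\ell(\Psi)+2\gamma_0E(a)+O(X).$$

\emph{The length integral.} Replacing $\phi$ by the identity in $\Psi$ changes the smooth factors by $O(h^2)$ and moves the singularities by $O(h^2)$. So it changes $\ell(\Psi)$ by $O(h^{2(1-s)})=O(h)$. Replacing each $\mu^j$ by $|\mu|^j$ then costs $O(\sum|j|h^2\,1.9^{-|j|})=O(h^2)$. Replacing $t$ by $1$, in the weights and in $G_v$, costs $O(|t-1|)$, since the $t$-derivative of the integrand has bounded $L^1$ norm. The sum over $j$ now unfolds, and
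$$\ell(\Psi)=\frac1{2\pi}\int_\R\Big(\frac{|x|}{|x^2-v^2|^{1/2}}-1\Big)dx+O(X)=\frac{|v|}\pi I(2\arg v)+O(X).$$
By \eqref{eq:arg} and the bound on $I'$, we have $I(2\arg v)=I(\alpha)+O(Nh^2)$. Thus
\begin{equation}\label{eq:macro}
\tilde\nu(G_v)=\frac{|v|}\pi I(\alpha)+2\gamma_0E(a)+O(X).
\end{equation}
Since $|b/v|^t|v|=\sqrt{2/3}\,h^t(1+O(X))$, the first statement follows from \eqref{eq:lin}.

Suppose now that $X,\alpha\lesssim h$. Then $|\im a|=|v|\alpha/2+O(h^2)$ by \eqref{eq:arg}. By \eqref{eq:UE},
$$2\gamma_0\big(E(a)-U(a)\big)=\frac{\kappa|v|}{2\pi}\sqrt\alpha+O(h)=\frac{|v|}\pi\big(1-I(\alpha)\big)+O(h).$$
Substituting in \eqref{eq:macro} gives the second statement.
\end{proof}

\begin{coro}\label{cor:solve}
If $X\lesssim h$, there is $\gamma'\sim1$ such that
$$t=\Phi_\alpha(|\eps|)+\gamma'\big(\gamma hE(a)+m_0\big)+O(h^2).$$
If also $\alpha\lesssim h$, the same holds with $\Phi_0$ and $U(a)$ in place of $\Phi_\alpha$ and $E(a)$.
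\end{coro}

\begin{proof}
Put $\tau=t-1$, $\tau_0=\Omega(\alpha)h$ and $\Lambda=\log(1/h)$. We have $2^\tau-1=\tau\log2+O(h^2)$ and $h^\tau=1-\tau\Lambda+O(h^2\Lambda^2)$. So \eqref{eq:exact} and the proposition give
$$\tau(1+\tau_0\Lambda)=\tau_0+(\gamma hE(a)+m_0)/\log2+O(h^2).$$
Divide by $1+\tau_0\Lambda$, and note that $1+\tau_0-\tau_0^2\Lambda=\Phi_\alpha(|\eps|)$. The second statement is proved in the same way.
\end{proof}

\section{The lower envelope}\label{sec:lower}

\subsection{Recursion away from the critical point}

\begin{lem}\label{lem:rec}
Assume \eqref{eq:H}. There is a constant $R_1\ge2R_0$ such that, if $|\im\xi|\le1$ and $\rho=r(\xi)\ge R_1h$, then
$$U(\xi)=|F'\xi|^{-s}U(F\xi)+\tfrac12(1-\lambda)\rho^{-s}+O\big(X+Xh\rho^{-3/2}\log(\rho/h)\big).$$
The same holds for $E$, with an additional error $O(\alpha^{1/3}h\rho^{-1/2})$. The two sides may both equal $+\infty$.
\end{lem}

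\begin{proof}
By \eqref{eq:dup} and $\pi$-invariance of $\nu$,
$$U(\xi)=2^{s-1}\int K(2\theta-2\xi)\,d\nu.$$
Write $K^<=K^{<\rho}$, $K^>=K^{>\rho}$ and $\mathcal E=Xh\rho^{-3/2}\log(\rho/h)$.

\emph{Near part.} For $R_1$ large, both $K^<(2\theta-2\xi)$ and $K^<(F\theta-F\xi)$ vanish outside $B(\xi,\rho/2)+\pi\Z$. This set has $\nu$-mass $O(\rho)$ by Lemma~\ref{lem:apriori}. On the ball, both $T'\theta$ and $(T\theta-T\xi)/(\theta-\xi)$ equal $T'\xi+O(h^2\rho^{-3}|\theta-\xi|)$. Also $T'\xi=1+O(h^2\rho^{-2})$. The singularities therefore cancel in the difference
$$K^<(2\theta-2\xi)-|T'\xi|^{-s}|T'\theta|^tK^<(F\theta-F\xi)=O(h^2\rho^{-5/2}).$$
Integrating and using \eqref{eq:push},
\begin{equation}\label{eq:near}
\int K^<(2\theta-2\xi)\,d\nu=\lambda|T'\xi|^{-s}\nu(K^<_{F\xi})+O(\mathcal E).
\end{equation}

\emph{Far part.} The function $\psi(\theta)=K^>(2\theta-2\xi)$ satisfies
$$|\psi|\lesssim\rho^{-1/2},\qquad|\nabla\psi|\lesssim(\rho+r)^{-3/2},\qquad\psi(\pm\pi/2)=K(\pi-2\xi).$$
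By Lemma~\ref{lem:apriori} and dyadic summation in $r$,
$$|\sigma(\psi)-(1-\lambda)K(\pi-2\xi)|\lesssim\rho^{-1/2}\int\min(1,r/\rho)\,d|\sigma|\lesssim\mathcal E.$$
Comparing $\psi$ with $K^>(F\theta-F\xi)$ gives, in the same way,
$$|\nu'(\psi)-\lambda\nu(K^>_{F\xi})|\lesssim\int\Big(\frac{h^2}{h+r}+\frac{h^2}\rho\Big)(\rho+r)^{-3/2}d\nu'\lesssim\mathcal E.$$
Since $|\im F\xi|\lesssim\rho$, both $\ell(K_{F\xi})$ and $\ell(K^<_{F\xi})$ are $O(\rho^{1/2})$. Corollary~\ref{cor:dyadic}(a) then gives $|\nu(K^>_{F\xi})|\lesssim\rho^{1/2}+X\rho^{-1/2}$. So multiplying this term by $|T'\xi|^{-s}=1+O(h^2\rho^{-2})$ costs $O(\mathcal E)$. Therefore
$$\nu(\psi)=\lambda|T'\xi|^{-s}\nu(K^>_{F\xi})+(1-\lambda)K(\pi-2\xi)+O(\mathcal E).$$
Add \eqref{eq:near}. Since $2^{s-1}\lambda=2^{-s}$ and $K(\pi-2\xi)=(2\rho)^{-s}+O(1)$, we obtain the formula for $U$.

Finally, \eqref{eq:Tim} and $|\im\xi|\le\rho$ give
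$$\big||\im\xi|^{1-s}-|F'\xi|^{-s}|\im F\xi|^{1-s}\big|\lesssim X+h^2\rho^{-3/2}+(\alpha h^2/\rho)^{1-s}.$$
With \eqref{eq:UE}, this proves the formula for $E$.
\end{proof}

\subsection{The cross}

\begin{lem}\label{lem:cross}
Assume $X\lesssim h$ and fix $R>0$. If $r(\xi)\le Rh$, and $h$ and $\alpha$ are small enough, then $E(\xi)\ge0$. If in addition $\Pi(\xi)$ is in the filled Julia set, then $U(\xi)\ge0$.
\end{lem}

\begin{proof}
Suppose one of the statements fails along a sequence with $h\to0$ and $\alpha\to0$. Put $\delta=|\beta|$. Translating by $\pi$ and passing to a subsequence, we may assume that $\xi=\pi/2+\delta\zeta$ with $\zeta\to\zeta_0$.

We first rescale $\nu$ at $0$. Given a bounded set of points $x$, take $n=N-O(1)$ such that $|\mu^n\delta x|<1$ on it. There $F^n(\delta x)=\mu^n\delta x+O(h^2)$, in $C^1$ as a function of $x$. Moreover
$$|\mu^n\delta|\sim1,\qquad\arg\mu^n\to0,\qquad|\mu|^{n(t-1)}\to1.$$
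By Lemma~\ref{lem:bump}, $\nu\to\ell$ weakly. Conformality shows that the measures $\delta^{-1}\nu(\delta\,\cdot)$ converge vaguely to $(2\pi)^{-1}$ times length on $\R$. The same formula for $F^n$, with \eqref{eq:height}, shows that $\im x\to0$ if $x$ is bounded and $\Pi(\delta x)$ lies in the filled Julia set. By symmetry, both conclusions hold at $\pi$ too.

By \eqref{eq:cosT}, locally uniformly in $x$,
$$\delta^{-2}\big(F(\pi/2+\delta x)-\pi\big)^2\longrightarrow4(x^2+1).$$
Pull back by local univalent branches. On $\C\setminus\{0,\pm i\}$, the measures $\delta^{-1}\nu(\pi/2+\delta\,\cdot)$ converge vaguely to $(2\pi)^{-1}$ times length on the cross
$$\{x:x^2+1\ge0\}=\R\cup[-i,i].$$
If $\Pi(\xi)$ lies in the filled Julia set, then $\zeta_0$ belongs to this cross.

For fixed large $L$, Corollary~\ref{cor:dyadic}(a) gives
$$\delta^{s-1}E(\xi)=\delta^{s-1}(\nu-\ell)(K_\xi^{<L\delta})+O(L^{-1/2}).$$
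The function $K^{<L\delta}_\xi$ is non-negative. So the lower limit of its rescaled $\nu$-integral is at least the corresponding integral over the cross. Its rescaled $\ell$-integral converges to the integral over $\R$. Letting $L\to\infty$, we find
$$\liminf\,2\pi\delta^{s-1}E(\xi)\ge\int_{-1}^1|iy-\zeta_0|^{-1/2}dy>0.$$
So the first statement cannot fail.

By \eqref{eq:UE}, the bound for $U$ is obtained by subtracting $\kappa|\im\zeta_0|^{1/2}$. It remains positive for real $\zeta_0$. For $\zeta_0=iy_0$ with $|y_0|\le1$, it equals
$$2\sqrt{1+y_0}+2\sqrt{1-y_0}-\kappa\sqrt{|y_0|}\ge2\sqrt2-\kappa,$$
which is positive by \eqref{eq:kappa}. So the second statement cannot fail either.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:lower}}

\begin{prop}\label{prop:pos}
Assume $X\lesssim h$. There are constants $\alpha_0,R>0$ such that, for $\alpha\le\alpha_0$, we have $t-1\gtrsim h$ and the following hold for $|\im\xi|\le1$.
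\begin{enumerate}
\item[(a)] If $r(\xi)\ge Rh$, then
$$E(\xi)\ge|F'\xi|^{-s}E(F\xi)+C^{-1}h\,r(\xi)^{-1/2}-Ch,$$
and likewise for $U$. Here $1/2\le|F'\xi|^{-s}\le3/4$.
\item[(b)] $E(\xi)\ge-Ch$. If $\Pi(\xi)$ is in the filled Julia set, then $U(\xi)\ge-Ch$.
\end{enumerate}
\end{prop}

\begin{proof}
By Corollary~\ref{cor:dyadic}(b), $E(a)\ge-C\sqrt h$. For $\alpha$ small we have $I(\alpha)\ge1/2$, so \eqref{eq:exact} and Proposition~\ref{prop:master} give $1-\lambda\sim t-1\gtrsim h$.

Take $R\ge R_1$ so large that, for $\rho\ge Rh$, the logarithmic error in Lemma~\ref{lem:rec} is at most a quarter of $\frac12(1-\lambda)\rho^{-s}$. Then take $\alpha_0$ so small that the error involving $\alpha$ obeys the same bound and Lemma~\ref{lem:cross} applies. This proves (a).

For (b), iterate (a) along the orbit of $\xi$. The errors $-Ch$ are summed with weights at most $(3/4)^j$. Stop at the first point where $r<Rh$ or $|\im|>1$. In the first case $E\ge0$ there, by Lemma~\ref{lem:cross}. In the second $E=O(h)$ there, by Corollary~\ref{cor:dyadic}(c). If the iteration never stops, use $E\ge-C$ and let the weight tend to zero. The argument for $U$ is identical, except that the second stopping case does not occur.
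\end{proof}

Let $m$ be given by Fact~\ref{fact:hyp}. If $t\ge1+h$ there is nothing to prove, because $\Omega(\alpha)\le\Omega<1$. Otherwise $X\lesssim h$ by Lemma~\ref{lem:apriori}.

If $\alpha>\alpha_0$, then $|\im a|\gtrsim1$ and $E(a)=O(h)$ by Corollary~\ref{cor:dyadic}(c). If $\alpha\le\alpha_0$, then $E(a)\ge-Ch$ by Proposition~\ref{prop:pos}. As $m_0\ge0$, Corollary~\ref{cor:solve} gives \eqref{eq:all}.

If $c\in\M$, then $\alpha\lesssim h$ and $\Pi(a)=c_N$ lies in the filled Julia set. So $U(a)\ge-Ch$, and the second part of Corollary~\ref{cor:solve} gives \eqref{eq:inM}. \qed

\section{Summable maps}\label{sec:upper}

Assume $S=S(c)\le1/\log(1/|\eps|)$. Then $\sum D_n^{-1}<\infty$. If $c\in\M$, then $D_n\to\infty$ forces $c\in\J_c$. So Fact~\ref{fact:sum} applies, and we take its measure $m$. Thus $t=\HD(\J_c)$ and $m_0=0$.

If $t\le1$, then $X\lesssim h$, and $\alpha>\alpha_0$ by Proposition~\ref{prop:pos}. Then $E(a)=O(h)$, and the estimate of Theorem~\ref{theo:upper} follows from Corollary~\ref{cor:solve} and \eqref{eq:S}.

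We therefore assume $t>1$. Then $1/2<s\le1$ and $\sum_{n\ge N}D_n^{-s}\lesssim S$.

\subsection{A first bound on the dimension}

Let $g$ be univalent on $B(x,2d)$, with Jacobian $|g'|^t$ for a measure $\hat m$. By Koebe's theorem, on $B(x,d)$,
$$|g'x|^{-s}|g'y|^t|gy-gx|^{-s}=|y-x|^{-s}\big(1+O(|y-x|/d)\big).$$
Since $s\le1$, it follows that
\begin{equation}\label{eq:transport}
\int_{B(x,d)}\frac{d\hat m(y)}{|y-x|^s}\le|g'x|^{-s}\int_{g(B(x,d))}\frac{d\hat m(y)}{|y-gx|^s}+Cd^{-s}\hat m(B(x,d)).
\end{equation}
Put $V(z)=\int|y-z|^{-s}dm(y)$.

\begin{lem}\label{lem:crude}
We have $\liminf_{n\to\infty}D_n^{-s}V(c_n)=0$ and $t-1\lesssim S$. In particular, \eqref{eq:H} holds.
\end{lem}

\begin{proof}
The measure $(1+G)\nu$ is finite and projects to $Z^{-1}|z+c|^{-s}|z+p|^{-s}m$. Hence $V(c)=V(-c)<\infty$.

The first claim is clear if $c_n\to\infty$. Otherwise $r_n\to0$, and Lemma~\ref{lem:dist} with conformality gives
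$$D_n^{-s}V(c_n)\lesssim(D_n^2r_n)^{-s}+\int_{B(c,r_n)}|y-c|^{-s}dm.$$
The integral tends to $0$. Along the infinitely many $n$ with $D_n=\max_{k\le n}D_k$, dominated convergence gives
$$(D_n^2r_n)^{-1}=20\sum_{k<n}(D_k/D_n)^2D_{k+1}^{-1}\longrightarrow0.$$
This proves the first claim.

Apply \eqref{eq:transport} to $f$ with $d=|z|/2$. We get $V(z)\le|2z|^{-s}(V(fz)+C)$. Iterating from $c_N$ and using the first claim gives $D_N^{-s}V(c_N)\lesssim S$.

The map $f^N$ is univalent with bounded distortion on $\Pi(B(2\beta,|\beta|))$. So the integral of $1+G$ over $B(\pm2\beta,|\beta|)$ is $O(D_N^{-s}V(c_N))$. Elsewhere $|G(w)|\lesssim\min(1,h^2|w|^{-2})$, whose integral is $O(h)$ by Lemma~\ref{lem:apriori}. By \eqref{eq:exact}, $t-1\lesssim h+S\lesssim S$.
\end{proof}

\subsection{Recursion through the critical region}

\begin{lem}\label{lem:up}
If $|\im\xi|\le1$ and $\rho=r(\xi)>0$, then
$$E(\xi)\le|F'\xi|^{-s}E(F\xi)+CX\rho^{-s},$$
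where the first term is omitted when $F\xi=\pi$ in $\cC$.
\end{lem}

\begin{proof}
For $\rho\ge R_1h$ this follows from Lemma~\ref{lem:rec}. Otherwise we may assume that $|\xi-\pi/2|<R_1h$. Let $\theta_\pm$ be the two zeros of $\cos T$ near $\pi/2$. By \eqref{eq:cosT}, the points $\pi/2$, $\theta_+$, $\theta_-$ are at mutual distances $\sim h$. Let $d$ be the distance from $\xi$ to the nearest of them.

If $d>0$, then by \eqref{eq:cosT} the branch of $F$ with value $F\xi$ at $\xi$ is univalent on $B(\xi,d)$. Its image lies in $B(F\xi,Ch)$. Corollary~\ref{cor:dyadic}(b), at $\xi$ and at $F\xi$, and \eqref{eq:transport} give
\begin{align*}
E(\xi)\le{}&|F'\xi|^{-s}\big(E(F\xi)+CXh^{-s}\big)+CXh^{-s}\\
&+C\int_{B(\pi/2,Ch)}\max(d,|\theta-\xi|)^{-s}d\nu.
\end{align*}
If $d=0$, that is, $F\xi=\pi$, this holds without the first term. Since $|F'\xi|\gtrsim\rho/h$ and $\rho\lesssim h$, the terms containing $Xh^{-s}$ are $O(X\rho^{-s})$.

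If $d=\rho$, the integral is $O(X\rho^{-s})$ too. Otherwise
$$\max(d,|\theta-\xi|)^{-s}\lesssim\dist(\theta,\{\theta_\pm\})^{-s}\lesssim h^{-s}(1+|T'\theta|^t),$$
because $|T'\theta|^2\sim h/|\theta-\theta_\pm|$ within distance $h/C$ of $\theta_\pm$. The integral is then at most $Ch^{-s}(\nu+\nu')(B(\pi/2,Ch))\lesssim Xh^{-s}$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:upper}}

Iterate Lemma~\ref{lem:up} along $a_0,a_1,\dots$. By \eqref{eq:DN}, the weights are
$$W_j=|DF^j(a)|^{-s}\sim h^{-1}|\sin a_j|^sD_{N+j}^{-s}.$$
While $|\im a_j|\le1$ we have $r(a_j)\sim|c_{N+j}|$, so $W_jr(a_j)^{-s}\lesssim h^{-1}D_{N+j+1}^{-s}$. The accumulated errors are thus $O(XS/h)$.

If $Fa_j=\pi$, the iteration ends with no remainder. If it reaches $|\im a_j|>1$, the remainder $W_jE(a_j)$ is $O(XS/h)$ by Corollary~\ref{cor:dyadic}(c).

Suppose neither happens. On a ball around $\xi=a_j$ of radius $|\sin\xi|/C$, we have $|\Pi'|\sim|\sin\xi|$, and $\nu$ projects to a measure comparable to $|\sin\xi|^{-t}m$. Hence $|\sin\xi|^sE(\xi)\lesssim1+V(\Pi\xi)$, and
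$$W_jE(a_j)\lesssim h^{-1}D_{N+j}^{-s}\big(1+V(c_{N+j})\big).$$
The right-hand side tends to zero along a subsequence, by Lemma~\ref{lem:crude}.

In all cases $hE(a)\le CXS$. By \eqref{eq:exact} and Proposition~\ref{prop:master}, $X\lesssim h+XS$. Since $S$ is small, $X\lesssim h$. Corollary~\ref{cor:solve} now gives $t\le\Phi_\alpha(|\eps|)+ChS$. The opposite inequality follows from Theorem~\ref{theo:lower} and \eqref{eq:S}.

For the last statement, let $\alpha\ge Ch$ with $C$ large. By \eqref{eq:height} and \eqref{eq:arg}, $|\im a_j|\ge|\im a|\sim\alpha$ for all $j$. So $r(a_j)\ge R_0h$ and $|\sin a_j|\gtrsim\alpha$. By \eqref{eq:DN}, $D_{N+j}\gtrsim h^{-2}\alpha(3/2)^j$. Hence $S\lesssim h/\sqrt\alpha\lesssim\sqrt h$, and the first statement applies. \qed

\section{Typical parameters}\label{sec:typ}

For small $x$ we have $\Phi_\alpha(x)\le\Phi_0(x)$. So Theorems~\ref{theo:lower} and~\ref{theo:upper} give, for fixed $L$ and small $h$,
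\begin{equation}\label{eq:crit}
c\in\M,\quad S(c)\le Lh\quad\Longrightarrow\quad c\notin\mathcal B_{CL}.
\end{equation}

\subsection{Slow recurrence}

\begin{lem}\label{lem:slow}
Fix $A>0$ and $\delta\in(0,1)$. Let $c\in\M$ and $J\le\infty$, and suppose that $|c_{N+j}|\ge\delta(1+j)^{-A}$ for $0\le j<J$. If $h$ is small in terms of $A$ and $\delta$, then
$$\sum_{0\le j\le J}D_{N+j}^{-1/2}\le C_A\,\delta^{-1/2}h.$$
\end{lem}

\begin{proof}
Constants may depend on $A$. Given $j\le J$, let $i<j$ be the last index with $|c_{N+i}|\le1$. If there is none, then $D_{N+j}\ge2^jD_N$, which is stronger than the bounds below. Otherwise $|\sin a_i|\sim1$, and \eqref{eq:DN} gives
\begin{equation}\label{eq:last}
D_{N+j}\gtrsim\delta j^{-A}h^{-2}\,2^{j-i}|DF^i(a)|.
\end{equation}
For $j\le J_0:=h^{-1/(2A)}$, all the points $a_l$ with $l<j$ satisfy $r\ge R_0h$. So $D_{N+j}\gtrsim\delta(1+j)^{-A}h^{-2}(3/2)^j$. These terms contribute $O(\delta^{-1/2}h)$ to the sum.

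It remains to show that $D_n\ge e^{\sqrt n}$ for $n\le N+J$, since the terms with $j>J_0$ then contribute $O(h)$. This holds for $n\le N$, where $D_n\ge3^n$, and for $n\le N+J_0$ by the previous bound. Let $n=N+j$ with $j>J_0$, and assume it for smaller indices. We divide $[0,i)$ into consecutive blocks.

If a block starts at $l$ with $r(a_l)\ge R_0h$, it has length one and $|F'a_l|\ge3/2$.

Otherwise $\rho=|c_{N+l}|$ satisfies $n^{-A-1}\le\rho\lesssim h$. Let $q$ be maximal with $r_q\ge\rho^2$. The induction hypothesis gives $q\lesssim\log^2(1/\rho)\lesssim\log^2n$. By maximality, some $k\le q$ has
$$D_k\gtrsim\delta(1+q)^{-A-1}\rho^{-2},$$
so $D_k\ge\rho^{-5/3}$. Let the block have length $k+1$. Since $|c_{N+l+1}-c|=\rho^2$, Lemma~\ref{lem:dist} and \eqref{eq:chain} give
$$|DF^{k+1}(a_l)|\ge\rho D_k/C\ge\rho^{-1/2}\ge\exp\Big(\frac{k+1}{C\log n}\Big).$$

The last block may be cut short by $i$. It has length $O(\log^2n)$, and the derivative along it is $\gtrsim\rho$, again by Lemma~\ref{lem:dist}. Inserting these bounds in \eqref{eq:last} yields $D_n\ge n^{-C}\exp(j/(C\log n))$. This exceeds $e^{\sqrt n}$, because $j\ge n/2$ and $n>J_0$ is large.
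\end{proof}

In particular, $\HD(\J_c)=\Phi_0(|\eps|)+O_\delta(|\eps|)$ for those $c\in\M$ with $|c_n|\ge\delta$ for all $n$. This sharpens \cite[Theorem~2]{DGM2}.

\subsection{Lebesgue measure}

Divide the real parameters $c>-2$ near $-2$ into the windows $2^{N+1}\beta\in[1/10,1/5]$. On each window this $N$ is an admissible choice, and $\beta\mapsto\eps$ has bounded distortion. It suffices to estimate proportions in $\beta$ in each window, as $N\to\infty$.

For real $\theta$, remove the critical point by setting
$$\tilde T(\theta)=\theta+\big(1-\chi(2^{N/2}r(\theta))\big)(T(\theta)-\theta).$$
Then $\tilde T=T$ where $r\ge2^{-N/2}$. By Lemma~\ref{lem:T}, $\partial_\theta\tilde T=1+O(h)$ and $\partial_\beta\tilde T=O(\sqrt h)$. By induction, $\tilde a_j=(2\tilde T)^{N+j}(2\beta)$ satisfies
$$\partial_\beta\tilde a_j=2^{N+j+1}(1+o(1)),\qquad0\le j\le N^2.$$
So $\tilde a_j$ maps the window, with bounded distortion, onto an interval of length $\sim2^j$. The set where $r(\tilde a_j)<\vr$ therefore has proportion $O(\vr)$.

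Fix a small $\delta>0$. Outside a set of proportion $O(\delta)$, we have $r(\tilde a_j)\ge\delta(1+j)^{-2}$ for all $j\le N^2$. For these parameters and large $N$, it follows that $\tilde a_j=a_j$ and $|c_{N+j}|\ge\delta(1+j)^{-2}$. Lemma~\ref{lem:slow} bounds the part of the sum \eqref{eq:S} with $j\le N^2$ by $C\delta^{-1/2}h$. By Fact~\ref{fact:BC}, the rest of the sum is $O(h)$ outside a set of proportion $o(1)$. By \eqref{eq:crit}, with $\delta\sim L^{-2}$, the upper density of $\mathcal B_L$ is $O(L^{-2})$.

For the lower density, note that $\tilde a_3$ ranges over an interval converging to $[0.8,1.6]$, which contains $\pi/2$ in its interior. The parameters with $\delta/2\le|\tilde a_3-\pi/2|\le\delta$ have proportion $\sim\delta$. For them $a_3=\tilde a_3$, and $r(a_j)\sim1$ for $j<3$.

Let $t$ be the exponent from Fact~\ref{fact:hyp}. Either $t\ge1+h$, or $X\lesssim h$. In the latter case, Proposition~\ref{prop:pos}(a) at $a_0,\dots,a_3$ and (b) at $a_4$ give $E(a)\ge(C^{-1}\delta^{-1/2}-C)h$. In both cases, by Corollary~\ref{cor:solve} in the latter, we have for small $h$
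$$\HD(\J_c)\ge t\ge\Phi_0(\eps)+(C^{-1}\delta^{-1/2}-C)\eps.$$
Taking $\delta$ to be a small multiple of $L^{-2}$ shows that $\mathcal B_L$ has lower density $\gtrsim L^{-2}$.

\subsection{Harmonic measure}

Let $\mathcal G_c$ be the Green function of the filled Julia set, and let $g(c)=\mathcal G_c(c)$. We use two standard facts \cite[Chapter VIII]{CG}: $\omega=(2\pi)^{-1}\Delta g$, and $\mathcal G_c$ is H\"older continuous with some exponent $\vartheta>0$, uniformly for $c$ near $-2$.

By \eqref{eq:height}, $\mathcal G_c(\Pi\theta)=|\im\theta|+O(h)$, so $g(c)=2^{-N}(|\im a|+O(h))$. Hence $g\lesssim h$, and $g\sim h$ when $\alpha\ge\pi/2$. Jensen's formula gives
$$\int_0^x\omega(B(-2,y))\,\frac{dy}y\sim\sqrt x.$$
Since $\omega(B(-2,y))$ is monotone in $y$, it follows that $\omega(B(-2,x))\sim\sqrt x$.

\begin{lem}\label{lem:harm}
If $x$ is small, $2^n\sqrt x\gtrsim1$ and $\vr\le1/2$, then
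$$\omega\{c:\ |c+2|\le x,\ |c_n|\le\vr\}\lesssim\vr^\vartheta\sqrt x.$$
\end{lem}

\begin{proof}
The function $\psi(c)=\chi\big(|c+2|/(4x)\big)\chi\big(|c_n|/(4\vr)\big)$ equals $1$ on this set. On its support,
$$2^ng(c)=\mathcal G_c(c_n)\le\mathcal G_c(0)+C\vr^\vartheta=g(c)/2+C\vr^\vartheta,$$
so $g\lesssim2^{-n}\vr^\vartheta$ there.

Let $|w|\le1$. On $B(-2,4x)$ we have $\log|c_n-w|\le2^ng+C\lesssim2^n\sqrt x$. At $c=-2$ we have $|c_n-w|\ge1$. By Jensen's formula, $c\mapsto c_n$ takes the value $w$ at most $C2^n\sqrt x$ times in $B(-2,2x)$.

Now $|\Delta\psi|\lesssim x^{-2}+\vr^{-2}|\partial_cc_n|^2$ on the support of $\psi$. By the area formula, $\int|\Delta\psi|\lesssim2^n\sqrt x$. Therefore $2\pi\omega(\psi)=\int g\,\Delta\psi\lesssim\vr^\vartheta\sqrt x$.
\end{proof}

On the annulus $x/2<|c+2|\le x$, one integer $N$ is admissible for all parameters. Apply Lemma~\ref{lem:harm} with $n=N+j$ and $\vr=\delta(1+j)^{-2/\vartheta}$, and sum over $j\ge0$. Outside a set of harmonic measure $O(\delta^\vartheta\sqrt x)$, Lemma~\ref{lem:slow} applies with $J=\infty$ and gives $S(c)\lesssim\delta^{-1/2}h$.

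Sum over dyadic annuli and use \eqref{eq:crit} with $\delta\sim L^{-2}$. The upper $\omega$-density of $\mathcal B_L$ at $-2$ is $O(L^{-2\vartheta})$. The arguments of this section apply for large $L$, and the remaining $L\ge1$ follow by monotonicity on enlarging $C$. This completes the proof of Theorem~\ref{theo:typical}. \qed

\end{document}
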